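\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\sm}{\mathsf m}
\newcommand{\Ball}{\mathsf B}
\newcommand{\gh}{\mathfrak g}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\atanh}{atanh}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Ferromagnetic Ising measures on large weakly expanding graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the zero-field Ising measure, conditioned on positive magnetization,
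along a locally convergent sequence of finite graphs. For tree limits,
Montanari--Mossel--Sly and Basak--Dembo proved convergence to the plus measure,
assuming that all sets of linear size have a boundary of linear size. We
determine how much expansion is needed. Consider $d$-regular graphs of diverging
girth in which sets of $s\le n/2$ vertices have at least $\Phi(s)$ boundary
edges. If $\sum_k 1/\Phi(2^k)<\infty$, convergence holds at every temperature.
If the series diverges and $\Phi(s)\le s^{1/7}$, it can fail throughout the low
temperature phase. Thus $(\log s)^{1+\eps}$ boundary edges suffice, and
$\log s\log\log s$ do not. The positive statement is a case of a theorem for
arbitrary local limits, which contains the expander theorem of Basak and Dembo
and also covers vertex-transitive graphs of diameter $o(n/\log n)$. The main
tool is a second order differential inequality for the magnetization.
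\end{abstract}

\maketitle

\section{Introduction}

Given a finite graph $G=(V,E)$, an inverse temperature $\beta\ge0$ and a field
$g\in\mathbb R^V$, the \emph{Ising measure} gives to $x\in\{-1,1\}^V$ the
probability
\begin{equation}\label{eq:ising}
\frac1{Z_\beta^g}\exp\Big\{\beta\sum_{uv\in E}x_ux_v+\sum_{i\in V}g_ix_i\Big\}.
\end{equation}
We are interested in $g=0$ and in graphs $G_n=(V_n,E_n)$ on $n$ vertices that
converge locally to a random rooted graph $(G,o)$ of law $\mu$. Write $\nu_n$
for the zero-field measure on $G_n$, and put $\bar x=n^{-1}\sum_ix_i$. Let
$\nu_{n,+}=(1+\sgn\bar x)\nu_n$ be this measure conditioned on positive
magnetization, with ties split evenly. At low temperature $G$ may carry many
Gibbs measures. One expects the conditioning to select the plus measure:
\begin{equation}\label{eq:goal}
\nu_{n,+}\longrightarrow\nu_{+,G}.
\end{equation}

Montanari, Mossel and Sly \cite{MMS} proved \eqref{eq:goal} for edge-expanders
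converging to a regular tree. Basak and Dembo \cite[Theorem 1.8]{BD} proved it
for edge-expanders converging to any random tree, at the continuity points of
$\mathbb U(\beta)=\frac12\mu[\sum_{i\sim o}\nu_{+,G}\av{x_ox_i}]$. Both papers
also identify the limit of $\nu_n$, for which expansion plays no role. Later
work treats Potts and random-cluster measures when the limit is a regular tree
\cite{BDS,RC}, and the Ising model on Erd\H{o}s--R\'enyi graphs \cite{CKRZZ}.

Disjoint unions show that \eqref{eq:goal} requires some global hypothesis. To
our knowledge, apart from particular families such as lattices and random
graphs, it has been established only under linear expansion. We show that
slightly more than logarithmic expansion is enough, and we find the exact
borderline. It is the convergence of $\sum_k1/\Phi(2^k)$, where $\Phi$ is the
isoperimetric profile. The limit need not be a tree, and continuity in $\beta$
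is not assumed.

The proofs in \cite{MMS,BD} show that only $o(n)$ edges separate the plus
regions from the minus regions. This gives no information when a balanced cut
may consist of $(\log n)^2$ edges. We start instead from a small fixed field
$h$, where the magnetization is a local quantity, and lower $h$ to order $1/n$.
Proposition \ref{prop:diff} shows, roughly, that halving $h$ is compensated by
raising $\beta$ by $1/\Phi(h^{-1/2})$. The series is the total cost.
Differential inequalities in $(\beta,h)$ are a classical tool \cite{ABF}. Ours
combines the GHS inequality \cite{GHS} and an inequality of Lebowitz \cite{Leb}
with a Vitali covering argument, in a metric defined by the measure itself.

The corresponding questions for Bernoulli percolation have been studied on
expanders in \cite{ABS} and on finite transitive graphs in \cite{HT,EH,Easo}.
Locality of the giant's density for supercritical Ising models on transitive
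graphs is announced in \cite{EH}. For the role of isoperimetry in percolation
on infinite graphs, see \cite{DERST,HST} and the references there.

\subsection{Local convergence and isoperimetry}

The index $n=|V_n|$ may run over any infinite set of integers. We write
$\Delta_i$ for the degree of $i$, $\Ball_i(r)$ for the ball of radius $r$ around
$i$, and $\partial U$ for the set of edges with exactly one endpoint in $U$.
For a graph $H$, the notations $i\in H$ and $|H|$ refer to its vertices.

\begin{dfn}
Let $\mu$ be a law on rooted, connected, locally finite graphs, and let $I_n$ be
uniform on $V_n$. We write $G_n\Rightarrow\mu$ if, for every $r$, the rooted
ball $\Ball_{I_n}(r)$ converges in law to $\Ball_o(r)$, and the sequence is
\emph{uniformly sparse}, meaning that $\{\Delta_{I_n}\}$ is uniformly
integrable.

As in \cite{BD}, \eqref{eq:goal} stands for \emph{local weak convergence}. For
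each $r$, the pair formed by $\Ball_{I_n}(r)$ and the marginal of $\nu_{n,+}$ on
it converges in law to the pair formed by $\Ball_o(r)$ and the marginal of
$\nu_{+,G}$ on it.
\end{dfn}

Here $\nu_{+,G}$ is the limit of the zero-field measures with all spins outside
$\Ball_o(r)$ fixed to $+1$. The spontaneous magnetization of the limit and its
threshold are
\[
\sm(\beta)=\mu\big[\nu_{+,G}\av{x_o}\big],\qquad
\beta_c=\inf\{\beta:\sm(\beta)>0\}.
\]

\begin{dfn}
The \emph{isoperimetric profile} of a finite graph $H$ is
\[
\Phi_H(s)=\min\{|\partial U|:\ s\le|U|\le|H|/2\},\qquad s\ge1,
\]
with $\min\emptyset=\infty$. Following \cite{BD}, we call $\{G_n\}$
\emph{edge-expanders} if for each $\delta\in(0,1/2)$ there is
$\lambda_\delta>0$ such that $|\partial U|\ge\lambda_\delta|U|$ whenever
$\delta n\le|U|\le n/2$.
\end{dfn}

\subsection{Convergence of the conditioned Ising measures}

To allow for exceptional vertices, we place our hypotheses on a subgraph. Given
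$H\subseteq G$, let $\av{\cdot}_{b,h}$ denote expectation under
\eqref{eq:ising} on the whole of $G$, with $\beta=b$ and $g=h\one_H$.

\begin{dfn}\label{dfn:core}
Connected subgraphs $H_n\subseteq G_n$ form a \emph{core at} $b>0$ if
\begin{align}
&\lim_{K\to\infty}\limsup_{n\to\infty}\sum_{k\ge K}\frac1{\Phi_{H_n}(2^k)}=0,
\tag{C1}\label{C1}\\
&\inf_{h>0}\,\liminf_{n\to\infty}\,\min_{i\in H_n}\av{x_i}_{b,h}>0,
\tag{C2}\label{C2}\\
&\lim_{r\to\infty}\limsup_{n\to\infty}\frac1n\big|\{i\in V_n:\dist(i,H_n)>r\}\big|=0.
\tag{C3}\label{C3}
\end{align}
\end{dfn}

If $H_n=G_n$, then \eqref{C3} is void, and \eqref{C2} concerns a fixed positive
field and can be checked on balls of bounded radius (Lemma \ref{lem:plus}).

\begin{thm}\label{thm:main}
Let $G_n\Rightarrow\mu$ and $\beta\ge0$. Assume that $\{G_n\}$ has a core at
some $b<\beta$, or that $\sm(\beta)=0$. Then $|\bar x|\to\sm(\beta)$ in
$\nu_n$-probability, and \eqref{eq:goal} holds.
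\end{thm}

The series in \eqref{C1} is optimal already in the setting of \cite{MMS}. Fix
$d\ge3$ and a non-decreasing $\Phi:[1,\infty)\to(0,\infty)$. Let
$\mathcal S(d,\Phi)$ consist of the sequences of connected $d$-regular graphs
whose girth tends to infinity and which, for some $s_0$, satisfy
$\Phi_{G_n}(s)\ge\Phi(s)$ for all $s\ge s_0$ and all $n$. Their limit is the
regular tree $T_d$. For this tree $\sm$ is continuous and
$\beta_c=\atanh\frac1{d-1}$.

\begin{thm}\label{thm:sharp}
{\rm(a)} If $\sum_k1/\Phi(2^k)<\infty$, then \eqref{eq:goal} holds for every
sequence in $\mathcal S(d,\Phi)$ and every $\beta\ge0$. Moreover, for
$\beta>\beta_c$ and \emph{every} choice of $i_n\in V_n$, the marginals of
$\nu_{n,+}$ around $i_n$ converge to those of $\nu_{+,T_d}$.

{\rm(b)} If $\sum_k1/\Phi(2^k)=\infty$ and $\Phi(s)\le s^{1/7}$ for large $s$,
then some sequence in $\mathcal S(d,\Phi)$ has $\bar x\to0$ in
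$\nu_n$-probability at every $\beta$. For this sequence \eqref{eq:goal} fails at
all $\beta>\beta_c$.
\end{thm}

\subsection{Expanders, graphs of large girth and transitive graphs}

In the following cases the existence of a core follows from the geometry alone.

\begin{cor}\label{cor:ex}
Let $G_n\Rightarrow\mu$. The conclusions of Theorem \ref{thm:main} hold in each
of these cases.
\begin{itemize}
\item[(a)] The $G_n$ are edge-expanders, and $\beta\ne\beta_c$.
\item[(b)] The $G_n$ are connected, have diverging girth and minimum degree at
least $d\ge3$, and satisfy \eqref{C1} with $H_n=G_n$, while
$\beta>\atanh\frac1{d-1}$.
\item[(c)] The $G_n$ are connected and vertex-transitive,
$\diam(G_n)=o(n/\log n)$, and $\beta\ne\beta_c$.
\end{itemize}
In {\rm(a)} and {\rm(c)} they hold also at $\beta_c$, provided
$\sm(\beta_c)=0$.
\end{cor}

\begin{rmk}
We do not treat the case $\beta=\beta_c$ with $\sm(\beta_c)>0$. For tree limits
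such a $\beta$ is a discontinuity point of $\mathbb U$ (Lemma \ref{lem:tree}).
Hence part (a) contains \cite[Theorem 1.8]{BD}.
\end{rmk}

\begin{rmk}\label{rmk:sharp}
Recall that $\nu_n\av{x_ix_j}$ is at most the probability that $i$ and $j$ are
connected in Bernoulli percolation with $p=1-e^{-2\beta}$ \cite{Gri}. This bound
gives two further limitations.

In (c) one cannot replace $o$ by $O$. Take the torus
$\mathbb Z_k\times\mathbb Z_{\lceil(\log k)/4\rceil}$ and
$\beta=1>\beta_c(\mathbb Z^2)$. Its $k$ cross-sections are closed independently,
each with probability of order $k^{-1/2}$, so $\bar x\to0$.

Nor can \eqref{C2} be omitted. Take two $7$-regular graphs of large girth and
uniformly positive Cheeger constant, each with $k^3$ vertices, and glue them to
opposite sides of a $k\times k$ grid. The limit is $T_7$ and the profile is at
least $cs^{1/3}$. For $\atanh\frac16<\beta<\frac12\log\frac32$ we have $p<1/3$,
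so the grid is crossed with vanishing probability. The two halves are then
asymptotically uncorrelated, and \eqref{eq:goal} fails.
\end{rmk}

\noindent\textbf{Outline of the paper.}
\begin{itemize}
\item In \S\ref{sec:diff} we prove the differential inequality, which holds on
any finite graph.
\item In \S\ref{sec:field} we integrate it by a comparison principle
(Proposition \ref{prop:barrier}). This bounds the zero-field magnetization of
the core from below by a left limit in $\beta$ (Lemma \ref{lem:lower}).
\item In \S\ref{sec:cont} we show that nothing is lost in this left limit.
\item In \S\ref{sec:proof} we pass from the core to the whole graph and prove
Theorem \ref{thm:main}.
\item In \S\ref{sec:ex} we construct cores and counterexamples, proving
Corollary \ref{cor:ex} and Theorem \ref{thm:sharp}.
\end{itemize}

\section{A differential inequality for the magnetization}\label{sec:diff}

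Fix a finite graph $G=(V,E)$ and a connected subgraph $H$ with $|H|\ge2$. Write
$\av{\cdot}_b^g$ for expectation under \eqref{eq:ising} at $\beta=b$. Put
$x_A=\prod_{i\in A}x_i$, and let semicolons denote joint cumulants. For $g\ge0$
we use the Griffiths inequalities $\av{x_A}\ge0$ and $\av{x_A;x_B}\ge0$, and the
GHS inequality $\av{x_i;x_j;x_k}\le0$. Thus correlations increase with the
couplings and the field, and magnetizations are concave along non-negative
directions of the field.

\begin{lem}[Lebowitz \cite{Leb}]\label{lem:leb}
Let $\av\cdot=\av{\cdot}_b^g$ and $\av\cdot'=\av{\cdot}_b^{g'}$, where
$g\ge|g'|$. For all $A,B\subseteq V$,
\[
\av{x_A}-\av{x_A}'\ge\big|\av{x_Ax_B}\av{x_B}'-\av{x_B}\av{x_Ax_B}'\big|.
\]
\end{lem}

\begin{proof}
Sample $x$ and $x'$ independently, and put $t_i=x_ix_i'$. Given $t$, the vector
$x$ is a ferromagnet with couplings $b(1+t_ut_v)$ and fields $g_i+g_i't_i\ge0$.
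Hence $\mathbb E[x_A|t]\ge0$, and so
$|\mathbb E[x_A(1-t_A)t_B]|\le\mathbb E[x_A(1-t_A)]$. This is the claim.
\end{proof}

A \emph{weighted spin} is a variable $X=\sum_{i\in V}\lambda_ix_i$ with
$\lambda$ a probability vector. We call $(b,h)\in[0,\infty)^2$
\emph{$\theta$-ordered} if $\av{x_i}_{b,h}\ge\theta>0$ for all $i\in H$. Edge
lengths $\ell:E(H)\to[0,\infty)$ define a shortest path pseudo-metric $d_\ell$
on $H$. We write $D(i,r)=\{j\in H:d_\ell(i,j)\le r\}$ and
$\|\ell\|=\sum_e\ell(e)$.

\begin{lem}\label{lem:path}
Let $(b,h)$ be $\theta$-ordered and let $X$ be a weighted spin. Put
$\rho(i,j)=\av{X;x_ix_j}_{b,h}$, and $\ell(uv)=\rho(u,v)$ for $uv\in E(H)$. Then
\[
\|\ell\|\le\partial_b\av X_{b,h},\qquad
0\le\rho(i,j)\le\theta^{-4}d_\ell(i,j)\quad\text{for all }i,j\in H.
\]
\end{lem}

\begin{proof}
We have $\rho\ge0$ and $\partial_b\av X=\sum_{uv\in E}\rho(u,v)$, which gives
the first claim. Apply Lemma \ref{lem:leb} with $g'=h\one_H$,
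$g=g'+\eps\lambda$, $x_A=x_ux_v$ and $x_B=x_ix_u$. Dividing by $\eps$ and
letting $\eps\downarrow0$ gives
\[
\rho(u,v)\ge\big|\rho(i,v)\av{x_ix_u}-\rho(i,u)\av{x_ix_v}\big|.
\]
On $H$ we have $\theta^2\le\av{x_ix_u}\le1$. Thus $R(u)=\rho(i,u)/\av{x_ix_u}$
changes by at most $\theta^{-4}\ell(uv)$ along an edge $uv$ of $H$. Finally,
$R(i)=0$ and $\rho(i,j)\le R(j)$.
\end{proof}

Isoperimetry enters through the following covering estimate.

\begin{lem}\label{lem:pack}
Let $N\ge1$, $0<L\le|H|/2$ and $Y\subseteq H$. Suppose that the radii $r_i>0$
satisfy $|D(i,r_i)|\le L$ for $i\in Y$. Then
\[
\sum_{i\in Y}r_i\le16\Big(N+\frac L{\Phi_H(N)}\Big)\|\ell\|.
\]
\end{lem}

\begin{proof}
Consider $Y'\subseteq Y$ and radii $s_i>0$ with $|D(i,s_i)|\le Q$ on $Y'$.
Repeatedly select a remaining $i\in Y'$ with the largest $s_i$, and discard
$D(i,s_i)$. The selected set $J$ satisfies $\sum_{Y'}s_i\le Q\sum_Js_i$, and the
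balls $D(i,s_i/2)$, $i\in J$, are disjoint. The functions
$f_i=(s_i/2-d_\ell(i,\cdot))_+$ are therefore $1$-Lipschitz with disjoint
supports. With boundaries taken in $H$, it follows that
\[
\sum_{i\in J}\int_0^{s_i/2}|\partial D(i,s)|\,ds
=\sum_{uv\in E(H)}\sum_{i\in J}|f_i(u)-f_i(v)|\le2\|\ell\|.
\]
First take $Y'=\{i\in Y:|D(i,r_i/4)|\ge N\}$, $s_i=r_i$ and $Q=L$. Each integral
is at least $\Phi_H(N)s_i/4$, so $\sum_{Y'}r_i\le8L\|\ell\|/\Phi_H(N)$. For the
rest of $Y$ take $s_i=r_i/4$ and $Q=N$. Since $H$ is connected, each integral is
at least $s_i/2$. These $r_i$ thus sum to at most $16N\|\ell\|$.
\end{proof}

\begin{prop}\label{prop:diff}
Let $X$ be a weighted spin and $M(b,h)=\av X_{b,h}$. At each $\theta$-ordered
point, for all $N\ge1$ and $0<L\le|H|/2$,
\begin{equation}\label{eq:diff}
\partial_hM\le\frac2{\theta L}\,|\partial_h^2M|
+\frac{32}{\theta^5}\Big(N+\frac L{\Phi_H(N)}\Big)\partial_bM.
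\end{equation}
\end{prop}

\begin{proof}
For $i,j\in H$ put $\gamma_i=\av{X;x_i}$, $\kappa_{ij}=-\av{X;x_i;x_j}$ and
$\kappa_i=\sum_{j\in H}\kappa_{ij}$. These are non-negative, with
$\sum_i\gamma_i=\partial_hM$ and $\sum_i\kappa_i=|\partial_h^2M|$. In the
notation of Lemma \ref{lem:path},
\begin{equation}\label{eq:cum}
\rho(i,j)=\av{x_j}\gamma_i+\av{x_i}\gamma_j-\kappa_{ij}\ge\theta\gamma_i-\kappa_{ij}.
\end{equation}
Let $Y=\{i\in H:2\kappa_i<\theta L\gamma_i\}$. The sum of $\gamma_i$ over
$H\setminus Y$ is at most the first term on the right of \eqref{eq:diff}.

For $i\in Y$ set $r_i=\theta^5\gamma_i/2$. If $j\in D(i,r_i)$, then
$\rho(i,j)\le\theta\gamma_i/2$ by Lemma \ref{lem:path}, and so
$\kappa_{ij}\ge\theta\gamma_i/2$ by \eqref{eq:cum}. Hence
$|D(i,r_i)|\le2\kappa_i/(\theta\gamma_i)\le L$. Lemma \ref{lem:pack} now bounds
$\sum_Y\gamma_i$ by the second term.
\end{proof}

\section{Removing the external field}\label{sec:field}

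We regard \eqref{eq:diff} as a parabolic inequality, with $b$ as time, and
compare $M$ with a barrier that moves towards $h=0$. For $s\ge1$ put
\[
\Psi(s)=\min\{\Phi_H(s),s\}\ge1,\qquad I_H(s)=\int_s^\infty\frac{dt}{t\Psi(t)}.
\]

\begin{prop}\label{prop:barrier}
Let $0<h_0\le\theta\le1/3$ and suppose that $(b_0,h_0)$ is $3\theta$-ordered.
Put
\[
\eps=3600\,\theta^{-6}I_H(h_0^{-1/6}),\qquad K_0=16\,\theta^{-2}.
\]
If $b_1\ge b_0+\eps$ and $K_0/|H|\le h\le h_0$, then
\begin{itemize}
\item[(a)] $(b_1,h)$ is $\theta$-ordered;
\item[(b)] $\av X_{b_1+\eps,h}\ge\av X_{b_1,h_0}-h_0-K_0/(h|H|)$ for every
weighted spin $X$.
\end{itemize}
\end{prop}

\begin{proof}
We run the same argument twice. For (a), let $M$ range over the functions
$\av{x_i}_{b,h}$ with $i\in H$, and set
\[
b_*=b_0,\qquad a=2\theta,\qquad w_*=\theta K_0/|H|.
\]
For (b), let $M=\av X_{b,h}$, and set
\[
b_*=b_1,\qquad a=M(b_1,h_0)-h_0,\qquad w_*=K_0/|H|.
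\]
In both cases $a+h_0\le M(b_*,h_0)<1$.

With $c=\theta^6/600$, define a decreasing function $w(b)\in[w_*,h_0]$ by
\[
b-b_*=\int_{w(b)}^{h_0}\frac{dv}{c\,v\,\Psi(v^{-1/6})}.
\]
It reaches $w_*$ before $b$ reaches $b_*+\eps$. Its left derivative satisfies
$|w'|\le c\,w\Psi(w^{-1/6})$. By monotonicity in $b$, it suffices to prove that
on the whole domain of $w$,
\begin{equation}\label{eq:barrier}
M(b,h)>a+h-\frac{w(b)}h\qquad\text{for }0<h\le h_0.
\end{equation}

The right side is negative when $h\le w(b)$. Thus \eqref{eq:barrier} holds for
such $h$, and in particular it holds at $b=b_*$. It also holds when $h=h_0$.
Suppose that it fails somewhere. By compactness there is a first $b>b_*$ at
which it fails, for some admissible $M$ and some $h\in(w,h_0)$, where $w=w(b)$.
At this $b$ the non-strict inequality holds throughout. At the point of contact
we therefore have
\begin{equation}\label{eq:touch}
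M=a+h-\frac wh,\qquad\partial_hM=1+\frac w{h^2},\qquad
0\ge\partial_h^2M\ge-\frac{2w}{h^3},\qquad h\,\partial_bM\le|w'|.
\end{equation}

This point is $\theta$-ordered. In case (a), concavity in $h$ gives
$M\ge h\partial_hM\ge w/h$, so $2M\ge a=2\theta$. All the other magnetizations
in $H$ lie above the barrier, hence above $M$. In case (b) we have
$h>w_*=K_0/|H|$, so part (a) applies.

Use \eqref{eq:diff} with $N=h^{-1/2}$ and $L=8/(\theta h)$. This is allowed,
because $h>w_*\ge16/(\theta|H|)$. By \eqref{eq:touch}, the first term on the
right of \eqref{eq:diff} is at most $\frac12\partial_hM$. Also
$N+L/\Phi_H(N)\le9/(\theta h\Psi(N))$. Hence
\[
h\,\partial_bM\ge\frac{\theta^6}{576}\,\Psi(h^{-1/2})\,(h^2+w)
\ge\frac{\theta^6}{576}\,w\,\Psi(w^{-1/6}).
\]
For $h\le w^{1/3}$ the last step uses the monotonicity of $\Psi$. For
$h>w^{1/3}$ it uses $h^2\ge w^{5/6}\ge w\Psi(w^{-1/6})$. Since $c<\theta^6/576$,
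this contradicts the last inequality in \eqref{eq:touch}.
\end{proof}

\medskip\noindent\textbf{Standing assumptions.}
Until the end of \S\ref{sec:cont}, let $G_n\Rightarrow\mu$ and let $\{H_n\}$ be
a core at $b_0<\beta$. By \eqref{C2} we can fix $\theta\le1/3$ such that, for
each $h>0$, the point $(b_0,h)$ is $3\theta$-ordered for all large $n$.

By uniform sparseness, a set of $o(n)$ vertices has $o(n)$ neighbors. So
\eqref{C3} gives $\liminf|H_n|/n>0$, and $|E_n|\le C_0|H_n|$ for some constant
$C_0$. From \eqref{C1} and the bound $I_H(\sqrt N)\ge\log N/(2\Phi_H(N))$ we get
\begin{equation}\label{eq:prof}
\lim_{s\to\infty}\limsup_{n\to\infty}I_{H_n}(s)=0,\qquad
\lim_{N\to\infty}\liminf_{n\to\infty}\frac{\Phi_{H_n}(N)}{\log N}=\infty.
\end{equation}
To avoid repeated extraction of subsequences, let $\Lim$ denote the limit in $n$
along a fixed free ultrafilter. From now on,
\[
S=\frac1{|H_n|}\sum_{i\in H_n}x_i,\qquad M_n(b,h)=\av S_{b,h},\qquad
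M(b,h)=\Lim M_n(b,h),
\]
and $M(b)=\lim_{h\downarrow0}M(b,h)$. The function $M(b,h)$ is non-decreasing in
both variables and concave in $h$.

\begin{lem}\label{lem:lower}
$\Lim\av{S^2}_{\beta,0}\ge M(\beta-)^2$.
\end{lem}

\begin{proof}
Fix $b_0<b_1<b_2<\beta$ and $K\ge K_0$, and put $h_n=K/|H_n|$. By
\eqref{eq:prof}, for small $h_0$ and all large $n$, Proposition
\ref{prop:barrier} applies with $\eps\le\min\{b_1-b_0,b_2-b_1\}$. So for every
$b\ge b_2$ the point $(b,h_n)$ is $\theta$-ordered, and
\[
M_n(b,h_n)\ge a_n:=M_n(b_1,h_0)-h_0-K_0/K.
\]
As $0\le M_n\le1$, there is $b^{(n)}\in[b_2,\beta]$ with
$\partial_bM_n(b^{(n)},h_n)\le(\beta-b_2)^{-1}$. We work at $(b^{(n)},h_n)$,
with the lengths of Lemma \ref{lem:path} for $X=S$.

Fix $r>0$ and let $Y=\{i:|D(i,r)|\le|H_n|/2\}$. Lemma \ref{lem:pack} gives
\[
r|Y|\le\frac{16}{\beta-b_2}\Big(N+\frac{|H_n|}{2\Phi_{H_n}(N)}\Big).
\]
Letting $n\to\infty$ and then $N\to\infty$ shows that $|Y|=o(|H_n|)$. If
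$i,j\notin Y$, then $D(i,r)$ and $D(j,r)$ meet, so $\rho(i,j)\le2r\theta^{-4}$.
Since $\rho\le1$ and $r$ is arbitrary,
\[
\av{S;S^2}=|H_n|^{-2}\sum_{i,j\in H_n}\rho(i,j)\longrightarrow0.
\]

The law of $S$ is a symmetric law tilted by $e^{KS}$. Its conditional mean given
$|S|=s$ is therefore $\psi(s)=s\tanh(Ks)$. For independent copies $\xi,\xi'$ of
$|S|$,
\[
2\av{S;S^2}=\mathbb E\big[(\psi(\xi)-\psi(\xi'))(\xi^2-\xi'^2)\big].
\]
The integrand is continuous on $[0,1]^2$ and positive off the diagonal, so the
variance of $|S|$ tends to zero. Its mean is at least $a_n$. Hence for each
$\delta>0$ the event $|S|<a_n-\delta$ has vanishing probability.

The same is true at $(b^{(n)},0)$, since the two measures have densities at most
$e^{2K}$ with respect to each other. By monotonicity in $b$ we get
$\Lim\av{S^2}_{\beta,0}\ge(\Lim a_n)_+^2$. Now let $K\to\infty$,
$h_0\downarrow0$ and $b_1\uparrow\beta$.
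\end{proof}

\section{Left continuity of the magnetization}\label{sec:cont}

We now show that $M(\beta-)=M(\beta)$. For unimodular transitive graphs,
continuity above $\beta_c$ is known from \cite{Rao,Hut}. In our setting it
follows from concavity in $h$ and a tail estimate.

Add to $G_n$ a ghost vertex $\gh$, joined to every vertex of $H_n$. Put $J_e=b$
on $E_n$ and $J_e=h$ on the new edges. Let $\phi_{b,h}$ be the random-cluster
measure with $q=2$ and $p_e=1-e^{-2J_e}$. It satisfies the FKG inequality, it
increases stochastically with each $J_e$, and
\[
\av{x_i}_{b,h}=\phi_{b,h}(i\leftrightarrow\gh),\qquad
\av{x_ix_j}_{b,h}=\phi_{b,h}(i\leftrightarrow j),
\]
where paths may pass through $\gh$ \cite{Gri}. The next proof combines the
surface tension bound of Lebowitz and Pfister \cite{LP} with a count of pivotal
edges in the spirit of \cite{DT}.

\begin{lem}\label{lem:tail}
Fix $b_1>b_0$. There is $c>0$ such that for each $h>0$ and $N\in\mathbb N$, and
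all large $n$,
\[
\phi_{b,h}(A\not\leftrightarrow\gh)\le e^{-c\,\Phi_{H_n}(N)}
\qquad\text{whenever }b\ge b_1,\ A\subseteq H_n,\ |A|\ge N.
\]
\end{lem}

\begin{proof}
It suffices to treat $b=b_1$. Let $T=b_1/b_0$ and $h_1=h/T$. We move along the
ray $(tb_0,th_1)$, $1\le t\le T$, whose points are $\theta$-ordered for large
$n$. In the rest of the proof $(b,h)$ denotes the running point.

\emph{A lower bound on surface tension.} For $A\subseteq C\subseteq V_n$, let
$Z^\pm$ and $\av\cdot^\pm$ correspond to fixing all spins in $C$ to $\pm1$. Put
$\tau_C=\log(Z^+/Z^-)$, which vanishes at zero field. Then
\[
\partial_b\tau_C=\sum_{uv\in E_n}\big(\av{x_ux_v}^+-\av{x_ux_v}^-\big),\qquad
\partial_h\tau_C=\sum_{i\in H_n}\big(\av{x_i}^+-\av{x_i}^-\big).
\]
Lemma \ref{lem:leb} applies to this pair of measures, by letting the fields on
$C$ tend to $\pm\infty$. It shows that all the summands are non-negative. With
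$f(i)=\av{x_i}^-/\av{x_i}^+$ for $i\in H_n$, it also gives
\[
\partial_b\tau_C\ge\theta^2\sum_{uv\in E(H_n)}|f(u)-f(v)|.
\]
Note that $f=-1$ on $A$. If $f<0$ on at most half of $H_n$, integrating over the
level sets $\{f\le s\}$, $-1\le s<0$, gives
$\partial_b\tau_C\ge\theta^2\Phi_{H_n}(N)$. Otherwise
$\partial_h\tau_C\ge\theta|H_n|/2$. Now $|H_n|\to\infty$, while the $N$ vertices
of least degree show that $\Phi_{H_n}(N)\le2C_0N$. Hence for large $n$, along
the ray,
\begin{equation}\label{eq:tension}
\tau_C\ge(t-1)\,\theta^2b_0\,\Phi_{H_n}(N).
\end{equation}

\emph{An upper bound.} Let $\av\cdot^*$ refer to the model with $C$ deleted. For
$v\notin C$ let $k_v$ be the number of neighbors of $v$ in $C$, and put
$F(s)=\log\av{\exp(s\sum_vk_vx_v)}^*$. Then
$\tau_C=2h|C\cap H_n|+F(b)-F(-b)$. Ding, Song and Sun
\cite[Theorem 1.1]{DSS} proved that on any finite graph, for any real field $g$
and any field $g'\ge0$,
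\[
\av{x_v}_b^{g+g'}-\av{x_v}_b^{g-g'}\le\av{x_v}_b^{g'}-\av{x_v}_b^{-g'}.
\]
Taking $g_v=sk_v$ and $g'=h\one_{H_n\setminus C}$, and using spin flip symmetry,
we get $F'(s)+F'(-s)\le2F'(0)$. Therefore
\begin{equation}\label{eq:touches}
\tfrac12\tau_C\le h|C\cap H_n|+b\sum_{v\notin C}k_v\av{x_v}^*.
\end{equation}

\emph{Pivotal edges.} Let $\mathcal D=\{A\not\leftrightarrow\gh\}$, a decreasing
event. Raising $J_e$ by $\delta$ amounts to adding a parallel edge of coupling
$\delta$. This stochastically increases the old edges. Given them, the new edge
is open with probability at least $\tanh\delta$. Thus
\[
-\partial_{J_e}\phi(\mathcal D)\ge
\phi\big(\omega\in\mathcal D,\ \omega\cup\{e\}\notin\mathcal D\big).
\]
On $\mathcal D$, condition on the union $C$ of the clusters that meet $A$. The
configuration off $C$ has the random-cluster law of the graph with $C$ deleted.
So the conditional mean of $\sum J_e$, taken over the edges whose opening
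destroys $\mathcal D$, is the right side of \eqref{eq:touches}. With
\eqref{eq:tension} we obtain
\[
-\frac d{dt}\log\phi_{tb_0,th_1}(\mathcal D)\ge\frac{t-1}{2t}\,\theta^2b_0\,\Phi_{H_n}(N).
\]
Integration over $[1,T]$ completes the proof.
\end{proof}

\begin{lem}\label{lem:cont}
$M(\beta-)=M(\beta)$.
\end{lem}

\begin{proof}
Fix $b_1\in(b_0,\beta)$ and put $q_n(N)=e^{-c\Phi_{H_n}(N)}$, with $c$ from Lemma
\ref{lem:tail}. By \eqref{eq:prof}, the quantity $q(N)=\limsup_nq_n(N)$
satisfies $N^2q(N)\to0$.

Take a closed walk that crosses each edge of a spanning tree of $H_n$ twice. Cut
it into segments of between $2N$ and $4N$ steps. Each segment traces a subtree
with between $N$ and $5N$ vertices. These subtrees cover $H_n$, and no edge lies
in more than two of them.

Fix $0<h'<h$ and $b\ge b_1$, and write $[f]=\av f_{b,h}-\av f_{b,h'}$. Couple
$\phi_{b,h'}$ and $\phi_{b,h}$ monotonically, and let $i$ lie in one of the
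subtrees, $A$. Suppose that $i\leftrightarrow\gh$ holds only in the upper
configuration, and that some $j\in A$ is joined to $\gh$ in the lower one. Then
$i\leftrightarrow j$ holds only in the upper configuration. Consequently, for
large $n$,
\[
[x_i]\le\sum_{j\in A}[x_ix_j]+q_n(N)
\le5N\theta^{-4}\sum_{uv\in E(A)}[x_ux_v]+q_n(N).
\]
The second step is Lemma \ref{lem:path} for $X=S$, integrated in the field.
Averaging over $i\in H_n$ and setting $C_1=50\theta^{-4}$, we get, uniformly in
$b\ge b_1$,
\[
M_n(b,h)-M_n(b,h')\le C_1N^2\int_{h'}^h\partial_bM_n(b,s)\,ds+q_n(N).
\]
For small $\delta>0$, average this over $b\in[\beta-2\delta,\beta-\delta]$ and
use monotonicity. Taking $\Lim$ and then $h'\downarrow0$ gives
\begin{equation}\label{eq:window}
M(\beta-2\delta,h)-M(\beta-\delta)\le
C_1N^2\frac h\delta\big(M(\beta-\delta,h)-M(\beta-2\delta)\big)+q(N).
\end{equation}

For $t>0$ define
\[
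\Lambda(t)=\limsup_{\delta\downarrow0}\big(M(\beta-\delta,t\delta)-M(\beta-\delta)\big)
=\limsup_{\delta\downarrow0}M(\beta-\delta,t\delta)-M(\beta-).
\]
Then $\Lambda\ge0$, and $\Lambda(t)/t$ is non-increasing by concavity. With
$h=t\delta$, \eqref{eq:window} yields
\[
\tfrac12\Lambda(t)\le\Lambda(t/2)\le C_1N^2t\,\Lambda(t)+q(N).
\]
At $t_N=(4C_1N^2)^{-1}$ this gives $\Lambda(t_N)/t_N\le16C_1N^2q(N)\to0$. Since
$t_N\downarrow0$, we conclude that $\Lambda\equiv0$.

Finally let $P_n(b,h)=|H_n|^{-1}\log Z_b^{h\one_{H_n}}$. We have
$\partial_hP_n=M_n$ and $0\le\partial_bP_n\le C_0$. So for $0<h'<h$,
\begin{align*}
hM_n(\beta-\delta,h)&\ge P_n(\beta-\delta,h)-P_n(\beta-\delta,0)\\
&\ge P_n(\beta,h)-P_n(\beta,0)-C_0\delta\ge(h-h')M_n(\beta,h')-C_0\delta.
\end{align*}
Taking $\Lim$ and $h'\downarrow0$ gives
$M(\beta-\delta,t\delta)\ge M(\beta)-C_0/t$. Therefore
$0=\Lambda(t)\ge M(\beta)-M(\beta-)-C_0/t$ for every $t$, and we let
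$t\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $m_i^r(b)$ be the zero-field magnetization at $i$ when all spins outside
$\Ball_i(r)$ are fixed to $+1$. It depends only on $\Ball_i(r+1)$, and it
decreases in $r$ to the magnetization of the plus measure. We compare it with
the magnetization in the field $\eta\Delta=(\eta\Delta_i)_{i\in V}$, using the
concavity argument of \cite{DM}.

\begin{lem}\label{lem:plus}
Let $G=(V,E)$ be finite and $0<\eta\le b$. For $i\in V$, integers $r\ge0$,
$R\subseteq V$ and $h>0$,
\begin{align}
m_i^r(b)&\le\av{x_i}_b^{\eta\Delta}+\frac b{\eta(r+1)},\label{eq:plus1}\\
h\sum_{i\in R}\av{x_i}_b^{\eta\Delta}&\le\log\big(Z_b^{h\one_R}/Z_b^0\big)+2\eta|E|.
\label{eq:plus2}
\end{align}
\end{lem}

\begin{proof}
Let $a_k$ be the magnetization at $i$ when the field $\eta\Delta$ acts only on
$\Ball_i(k)$, with $a_{-1}=0$. Some $k\in\{0,\dots,r\}$ has
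$a_k-a_{k-1}\le1/(r+1)$. For this $k$, multiply the field on the sphere of
radius $k$ by $b/\eta$. By GHS, the resulting magnetization is at most
$a_{k-1}+(b/\eta)(a_k-a_{k-1})$. By Griffiths' inequalities it is at least
$m_i^k(b)\ge m_i^r(b)$. This proves \eqref{eq:plus1}.

By Jensen's inequality, the left side of \eqref{eq:plus2} is at most
$\log(Z_b^{\eta\Delta+h\one_R}/Z_b^{\eta\Delta})$. It remains to note that
$Z_b^{\eta\Delta}\ge Z_b^0$ and
$Z_b^{\eta\Delta+h\one_R}\le e^{2\eta|E|}Z_b^{h\one_R}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $\beta=0$ is elementary, so let $\beta>0$.

\emph{Step 1: the upper bound.} Let $\bar x_R$ be the average spin on
$R\subseteq V_n$. By convexity,
$\log\nu_n\av{e^{h|R|\bar x_R}}\le h|R|\av{\bar x_R}_\beta^{h\one_R}$. Hence
\begin{equation}\label{eq:chernoff}
\nu_n\big(|\bar x_R|\ge\av{\bar x_R}_\beta^{h\one_R}+\delta\big)\le2e^{-h\delta|R|}.
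\end{equation}
Take $R=V_n$, and bound each $\av{x_i}_\beta^{h\one}$ from above by fixing the
spins outside $\Ball_i(r)$ to $+1$. Let $n\to\infty$, then $h\downarrow0$, then
$r\to\infty$. We get $\nu_n(|\bar x|>\sm(\beta)+\delta)\to0$ for every
$\delta>0$.

\emph{Step 2: the lower bound.} If $\sm(\beta)=0$ there is nothing to prove.
Otherwise we adopt the standing assumptions of \S\ref{sec:field} and write
$M=M(\beta)$. Lemmas \ref{lem:lower} and \ref{lem:cont}, together with
\eqref{eq:chernoff} for $R=H_n$, give
\begin{equation}\label{eq:Sconc}
\Lim\nu_n\big\langle\,\big||S|-M\big|\,\big\rangle=0.
\end{equation}
Fix $0<\eta\le\beta$. Let $\av\cdot^{(1)}$ be the Ising measure at $\beta$ with
field $\eta\Delta$, and $\av\cdot^{(2)}$ the one with field
$(\eta|H_n|)^{-1}\one_{H_n}$. For large $n$ the first field dominates the
second, so $\eps_i:=\av{x_i}^{(1)}-\av{x_i}^{(2)}\in[0,1]$. Call a sequence of
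sets $A_n\subseteq V_n$ \emph{good} if
\[
\lim_{\eta\downarrow0}\,\Lim\frac1n\sum_{i\in A_n}\eps_i=0.
\]
By \eqref{eq:Sconc} we have $\Lim\av S^{(2)}=M\tanh(M/\eta)$. By
\eqref{eq:plus2} with $R=H_n$ and $h=\sqrt\eta$, we have
$\Lim\av S^{(1)}\le M(\beta,\sqrt\eta)+2C_0\sqrt\eta$. Both expressions tend to
$M$ as $\eta\downarrow0$, so $H_n$ is good.

Couple the two measures monotonically, and use the identity
$\av{x_i}=\av{\tanh(g_i+\beta\sum_{j\sim i}x_j)}$. This gives
\begin{equation}\label{eq:spread}
\sum_{j\sim i}\eps_j\le\beta^{-1}\cosh^2(2\beta\Delta_i)\,\eps_i.
\end{equation}
Thus, for each $k$, the sum of $\eps_j$ over the neighbors of $A_n$ is at most
\[
\beta^{-1}\cosh^2(2\beta k)\sum_{i\in A_n}\eps_i+\sum_{i\in V_n}\Delta_i\one\{\Delta_i>k\}.
\]
By uniform sparseness, the neighborhood of a good sequence is good. Iterating
and using \eqref{C3}, we find that $V_n$ is good.

By \eqref{eq:plus1}, $\Lim\av{\bar x}^{(1)}\ge\sm(\beta)$. By spin flip symmetry
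and \eqref{eq:Sconc},
\[
\Lim\av{\bar x}^{(2)}\le\Lim\av{|\bar x|}^{(2)}
=\Lim\frac{\nu_n\av{|\bar x|\cosh(S/\eta)}}{\nu_n\av{\cosh(S/\eta)}}
=\Lim\nu_n\av{|\bar x|}.
\]
Letting $\eta\downarrow0$ gives $\Lim\nu_n\av{|\bar x|}\ge\sm(\beta)$. The
ultrafilter was arbitrary, so the same holds for the lower limit. With Step 1,
this proves that $|\bar x|\to\sm(\beta)$ in probability.

\emph{Step 3: the local limit.} We use \cite[Lemmas 2.1 and 2.4]{BD}, which hold
whenever $G_n\Rightarrow\mu$, whether or not the limit is a tree. They state
that every subsequence of $\{\nu_{n,+}\}$ has a further subsequence that
converges locally weakly to a random pair $(G,\nu)$. Here $(G,o)$ has law $\mu$,
and $\nu$ is a zero-field Ising Gibbs measure on $G$. For any such limit,
\[
\mathbb E\,\nu\av{x_o}=\lim\nu_{n,+}\av{\bar x}=\lim\nu_n\av{|\bar x|}
=\mathbb E\,\nu_{+,G}\av{x_o}.
\]
Since $\nu_{+,G}$ dominates $\nu$, their magnetizations at $o$ agree almost
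surely. The derivation of \eqref{eq:spread} applies to this pair of Gibbs
measures, so their magnetizations agree at every vertex. Stochastically ordered
measures with the same one-site marginals coincide. Hence $\nu=\nu_{+,G}$.
\end{proof}

\section{Existence of cores and sharpness of the criterion}\label{sec:ex}

\begin{lem}\label{lem:exp}
If $G_n\Rightarrow\mu$ are edge-expanders and $\sm(b)>0$, then $\{G_n\}$ has a
core at $b$.
\end{lem}

\begin{proof}
Let $m_i$ be the plus magnetization at $b$ in the limit graph. Neighbors satisfy
$m_j\ge m_i\tanh b$, so the event $\mathcal A=\{m_o>0\}$ does not depend on the
root. Given $\eps>0$, choose an event $\mathcal A'$, determined by a ball of
fixed radius, with $\mu[(1+\Delta_o)\one_{\mathcal A\triangle\mathcal A'}]<\eps$.
The set $U_n=\{i:(G_n,i)\in\mathcal A'\}$ has density tending to
$\mu(\mathcal A')$. By unimodularity of $\mu$, $\lim|\partial U_n|/n\le2\eps$.
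Expansion therefore forces $\mu(\mathcal A)\in\{0,1\}$, and so
$\mu(\mathcal A)=1$.

Let $\lambda=\lambda_{1/4}$. Choose $\alpha>0$ so that, for large $n$, every set
of at most $3\alpha n$ vertices has degree sum below $\lambda n/8$. Choose
$\theta>0$ with $\mu(m_o<2\theta)<\alpha$. Fix $h>0$. Starting from $W=V_n$,
perform the following moves for as long as one is available:
\begin{itemize}
\item[(i)] remove a set $U\subseteq W$ with $|U|\le|W|/2$ that has fewer than
$\lambda|U|/8$ edges to $W\setminus U$;
\item[(ii)] remove a vertex $i\in W$ with $\av{x_i}_b^{h\one_W}<\theta$.
\end{itemize}

Let $R$ be the set of vertices removed by (ii). Switch on the field $h$ at these
vertices in reverse order of removal. By Griffiths' inequalities each step
raises $\log Z$ by at most $h\theta$, so
$\log(Z_b^{h\one_R}/Z_b^0)\le h\theta|R|$. Apply Lemma \ref{lem:plus} with
$\eta$ small and then $r$ large. For large $n$ it gives
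\[
\sum_{i\in R}m_i^r(b)\le\theta|R|+\theta\alpha n.
\]
For large $n$, fewer than $\alpha n$ vertices have $m_i^r(b)<2\theta$. The left
side is thus at least $2\theta(|R|-\alpha n)$, and hence $|R|\le3\alpha n$.

It follows that $|\partial W|<\lambda n/8+\lambda n/8$ at every stage. Suppose
that $|W|$ drops to $3n/4$ or below. At the first such stage $|W|\ge n/4$, so
expansion gives $|\partial W|\ge\lambda n/4$, a contradiction.

The final $W$ therefore induces a graph $H_n$ with more than $3n/4$ vertices. It
is connected, it has $\Phi_{H_n}(s)\ge\lambda s/8$, and $(b,h)$ is
$\theta$-ordered. This works for each $h$ once $n$ is large. Letting
$h=h_n\downarrow0$ slowly gives \eqref{C1} and \eqref{C2}.

Finally, suppose that $\delta n$ vertices lie at distance more than $r$ from
$H_n$. The sets $\{i:\dist(i,H_n)>j\}$, $0\le j\le r$, have disjoint boundaries,
each of size at least $\lambda_\delta\delta n$. As $|E_n|=O(n)$, this bounds $r$
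in terms of $\delta$, which proves \eqref{C3}.
\end{proof}

\begin{lem}\label{lem:tree}
Let $\mu$ be a local limit supported on trees. If $\beta_c<\infty$ and
$\sm(\beta_c)>0$, then $\mathbb U$ is discontinuous at $\beta_c$.
\end{lem}

\begin{proof}
We have $\beta_c>0$, because $\sm(0)=0$. Below $\beta_c$ the Gibbs measure is
unique, so $\mathbb U(b)=\frac12\mu[\Delta_o]\tanh b$. Suppose that $\mathbb U$
is continuous at $\beta_c$. Then at $\beta_c$ the plus and free measures almost
surely have the same correlation on every edge.

Lemma \ref{lem:leb} passes to these infinite-volume measures. Taking
$x_A=x_ux_v$ and $x_B=x_ix_u$, it shows that the ratio of their two-point
functions is constant along edges, hence equal to $1$. So
$m_im_j\le(\tanh\beta_c)^{\dist(i,j)}$, and each set $\{i:m_i\ge1/k\}$ is
finite. By unimodularity, such a set is almost surely empty when the tree is
infinite. On finite trees $m_i=0$. Thus $\sm(\beta_c)=0$, a contradiction.
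\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ex}]
We may assume $\sm(\beta)>0$ and $\beta>\beta_c$. Part (a) follows from Lemma
\ref{lem:exp}. In (b) and (c) we take $H_n=G_n$.

For (b), choose $b\in(\atanh\frac1{d-1},\beta)$. For each $r$ and large $n$,
every vertex is the center of a subgraph isomorphic to the ball of radius $r+1$
in $T_d$. Apply \eqref{eq:plus1} in this subgraph with $\eta=\min\{b,h/d\}$, and
use Griffiths' inequalities. Letting $r\to\infty$, we see that the quantity in
\eqref{C2} is at least the spontaneous magnetization of $T_d$ at $b$, which is
positive.

For (c), choose $b\in(\beta_c,\beta)$. The degrees are bounded. By transitivity,
$\min_im_i^r(b)$ converges to $\mu[m_o^r(b)]\ge\sm(b)$. So \eqref{C2} again
follows from \eqref{eq:plus1}.

To verify \eqref{C1}, let $v(r)=|\Ball_i(r)|$ and $w=n/\diam(G_n)$. We use two
facts about connected vertex-transitive graphs, with absolute constants
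$c,C>0$.
\begin{itemize}
\item If $v(r)\le cr^2$, then $v(r')\le C(r'/r)v(r)$ for all $r'\ge r$
\cite[Theorem 1.12(ii)]{TT}.
\item If $v(r)\ge2|U|$, then $|\partial U|\ge c|U|/r$. This is the inequality of
Coulhon and Saloff-Coste \cite{CS}; see \cite{TT} for transitive graphs.
\end{itemize}
The first, with $r'=\diam(G_n)$, gives $v(r)\ge c'\min\{r^2,rw\}$ for
$r\le\diam(G_n)$. The second then gives $\Phi_{G_n}(s)\ge c''\min\{\sqrt s,w\}$.
The sum in \eqref{C1} is therefore $O(2^{-K/2}+w^{-1}\log n)$, and
$w^{-1}\log n\to0$ by assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
For $\beta\le\beta_c$ we have $\sm(\beta)=0$, and for $\beta>\beta_c$ Corollary
\ref{cor:ex}(b) applies. This gives \eqref{eq:goal}.

Now let $\beta>\beta_c$, and let $\nu$ be a limit point of the marginals of
$\nu_{n,+}$ around $i_n$. Since $|\bar x|\to\sm(\beta)>0$, the density of
$\av\cdot_{\beta,K/n}$ with respect to $\nu_n$ is
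$1+\tanh(K\sm(\beta))\sgn\bar x+o(1)$ in $L^1$. The limit points of
$\av\cdot_{\beta,K/n}$ around $i_n$ are zero-field Gibbs measures on $T_d$. By
Proposition \ref{prop:barrier}(b) with $X=x_{i_n}$, and by \eqref{eq:plus1},
their root magnetization is at least $\sm(\beta-)-K_0/K$. Letting $K\to\infty$,
we see that $\nu$ is a Gibbs measure with root magnetization at least
$\sm(\beta-)=\sm(\beta)$. As in Step 3 of \S\ref{sec:proof}, $\nu=\nu_{+,T_d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
If $\Phi$ is bounded, replace it by $\log(1+s)$. We may thus assume that
$\Phi(s)\to\infty$. For each large integer $l$ we construct a connected
$d$-regular graph $G$ of girth greater than $l$, with $\av{\bar x^2}\le9/l$ at
$\beta=l$ and $\Phi_G(s)\ge\Phi(s)$ for $s\ge s_0(d,\Phi)$. By monotonicity in
$\beta$, these graphs have $\bar x\to0$ at every $\beta$. In particular
$\nu_{n,+}\av{\bar x}\to0$, which rules out \eqref{eq:goal} for $\beta>\beta_c$.

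\emph{Blocks.} For some $c_d>0$, a random $d$-regular graph has Cheeger constant
at least $c_d$ with probability tending to one \cite{Bol88}. It has girth
greater than $l$ with probability bounded away from zero \cite{Bol80}. So for
every sufficiently large even $k$ there is such a graph on $k^2$ vertices, and
we can delete from it $k$ edges at mutual distance greater than $l$. Call the
result $Q_k$, and call the endpoints of the deleted edges \emph{ports}.

From each port draw a path in $Q_k$ with $\lfloor l/3\rfloor$ vertices. These
paths are disjoint. If a port lies in a set $U$, then its path either lies in
$U$ or uses an edge of $\partial U$. Hence for $|U|\le k^2/2$ we have
$c_d|U|\le2|\partial U|+|U|/\lfloor l/3\rfloor$, with the boundary taken in
$Q_k$. For large $l$, the Cheeger constant of $Q_k$ is thus at least $c_d/3$.

\emph{The skeleton.} Put $a=1+3d/c_d$. For large $j$ define
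\[
u_j=\max\{u\in\mathbb N:\Phi(4^u)\le2^j/a\},\qquad N_j=2^{u_j-u_{j-1}}.
\]
For $u_{j-1}<u\le u_j$ we have $1/\Phi(4^u)\le2a\,2^{-j}$. The assumed
divergence therefore gives
\begin{equation}\label{eq:div}
\sum_j2^{-j}\log N_j=\infty.
\end{equation}
Fix $j_0$ so large that $u_{j_0}$ is defined and $Q_k$ exists for all even
$k\ge2^{j_0}$. Let $F_{j_0}$ consist of two \emph{poles} joined by $2^{j_0}$
parallel edges. For $j>j_0$, let $F_j$ consist of $N_j$ \emph{links} in series,
each made of two copies of $F_{j-1}$ in parallel. The two ends are its poles.

The poles of $F_j$ are joined by $2^j$ edge-disjoint paths. All degrees are
powers of two between $2^{j_0}$ and $2^{j+1}$, and there are at most $2^{j+u_j}$
edges. So the squares of the degrees sum to at most $4^{j+1}2^{u_j}$.

Let $J>j_0$, to be chosen below. Replace each vertex of $F_J$ of degree $k$ by a
copy of $Q_k$, and assign its $k$ deleted edges to its $k$ incident edges. If an
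edge of $F_J$ is assigned the deleted edges $yy'$ and $zz'$ at its two ends, add
the edges $yz$ and $y'z'$. The resulting graph $G$ is connected and $d$-regular.
A cycle that uses a new edge must cross a block between two distinct ports, so
the girth exceeds $l$.

\emph{Isoperimetry.} Let $0<|U|\le|G|/2$ and $t=|\partial U|$. Let $\bar U$ be
the set of vertices of $F_J$ whose blocks have more than half of their vertices
in $U$, and let $U'$ be the union of these blocks. By expansion of the blocks,
\[
|U\triangle U'|\le3t/c_d\le at,\qquad 2|\partial\bar U|=|\partial U'|\le at.
\]
If $|\partial\bar U|<2^{j_0}$, then $\partial\bar U$ is empty and $|U|\le at$.
Otherwise let $j\in(j_0,J]$ be the least index with $|\partial\bar U|<2^j$, or
$j=J$ if there is none. Then $2^j\le at$.

We claim that $U'$ or its complement has at most $4\cdot8^j2^{u_j}$ vertices.
For $j=J$ this number bounds $|G|$. For $j<J$, the set $\bar U$ separates the
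poles of no copy of $F_j$, so all these poles lie on the same side. The other
side lies within the fewer than $2^j$ copies that contain an edge of
$\partial\bar U$. This proves the claim.

It follows that $|U|\le5(at)^32^{u_j}$. So in all cases, either
$|U|\le25(at)^6$ or $|U|\le4^{u_j}$. In the first case
$t\ge|U|^{1/6}/(2a)\ge\Phi(|U|)$, once $|U|\ge s_0(d,\Phi)$. In the second,
$\Phi(|U|)\le2^j/a\le t$.

\emph{Absence of order.} Consider percolation on $G$ with $p=1-e^{-2l}$. Call an
edge of $F_J$ open if either of its two edges in $G$ is open. Let $q_j>0$ be the
probability that the poles of $F_j$ are not connected under this independent
percolation. Then
\[
q_j=1-(1-q_{j-1}^2)^{N_j}.
\]
Suppose that $N_jq_{j-1}^2\le l$ for all $j>j_0$. Then
$q_j\ge N_jq_{j-1}^2/(2l)$, that is,
\[
2^{-j}\log q_j\ge2^{-(j-1)}\log q_{j-1}+2^{-j}\log N_j-2^{-j}\log(2l).
\]
By \eqref{eq:div} this contradicts $q_j\le1$. We can therefore choose $J$ with
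$N_Jq_{J-1}^2>l$.

Assign each block to the leftmost link of $F_J$ that contains it. Each link
receives at most a fraction $3/N_J$ of the vertices of $G$. Two vertices can be
connected only if every link strictly between theirs is crossed. Links fail to
be crossed independently, with probability $q_{J-1}^2$ each. By the bound
recalled in Remark \ref{rmk:sharp}, at $\beta=l$ we have
\[
\av{\bar x^2}\le\frac3{N_J}\Big(1+2\sum_{k\ge0}(1-q_{J-1}^2)^k\Big)
\le\frac9{N_Jq_{J-1}^2}\le\frac9l.\qedhere
\]
\end{proof}

\end{document}
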